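# The Poisson boundary of the relativistic diffusion in Schwarzschild geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi and Le Jan proved that the relativistic diffusion in Schwarzschild space, continued through the singularity, either escapes to infinity or remains confined near the hole. They left the Poisson boundary undetermined. We determine it: it is the union of future null infinity and a three-dimensional space of classes of confined light rays, with the Lebesgue measure class. We also determine the boundary of the diffusion killed at the singularity, and of the diffusion that enters a new copy of space-time at each crossing. The latter carries an additional invariant, an asymptotic phase.

## 1. Introduction

### 1.1 Setting

The Kruskal–Szekeres space is $\mathcal S=\{U_-U_+<1\}\times S^2$, with metric
$$4R^3r^{-1}e^{-r/R}\,dU_-dU_+-r^2|d\theta|^2,\qquad U_-U_+=(1-r/R)e^{r/R}.$$
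Put $t=R\log|U_+/U_-|$ and
$$f=1-R/r,\qquad r_c=\tfrac32R,\qquad \ell_c=\frac{2}{3\sqrt3\,R},\qquad I=(-\ell_c,\ell_c).$$

The relativistic diffusion $X_s$ lives on the future unit tangent bundle $T^1\mathcal S$, and $s$ is proper time. Its generator is $\mathcal G=\mathcal L_0+\frac{\sigma^2}2\Delta_v$, where $\mathcal L_0$ generates the geodesic flow and $\Delta_v$ is the vertical Laplacian. By rescaling the metric we take $\sigma=1$. Write
$$T=\dot r,\quad a=f\dot t,\quad b=r^2|\dot\theta|,\quad \ell=a/b,\quad V=\big(\theta,\dot\theta/|\dot\theta|,\mathbf n\big)\in SO(3).$$
Thus $\mathbf n$ is the direction of the angular momentum.

When the diffusion hits $r=0$, the variables $(t,a,b,V)$ have a limit in $\Sigma=\mathbb R^2\times(0,\infty)\times SO(3)$. We consider three processes.

* The **killed diffusion** stops there.
* The **unrolled diffusion** lives on a chain of copies $\mathcal S_n$, $n\in\mathbb Z$. From the future singularity of $\mathcal S_{n-1}$ it restarts at the past singularity of $\mathcal S_n$, with the same $(t,a,b,V)$. The copy of $\Sigma$ between them is called $\Sigma_n$.
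* The **extended diffusion** of [FLJ] is the quotient of the unrolled diffusion by the map that shifts $n$ by one and sends $\theta$ to $-\theta$. Our results are unchanged if the antipodal map is omitted.

### 1.2 Previous results

We use the following results. Numbering in [FLJ] refers to the arXiv version dated March 2005.

**(K1)** [FLJ, Theorems 3, 4 and Propositions 2, 3]. The limit in $\Sigma$ exists. The continuation is unique and strong Markov, has infinite lifetime, and makes finitely many crossings in finite proper time.

**(K2)** [FLJ, Lemma 2 and Theorems 2, 5]. Almost surely one of two things happens.

* *Escape:* $r_s\to\infty$, $\theta_s\to\theta_\infty$, $|a_s|=e^{s+o(s)}$, and the speed tends to that of light, $T_s/|a_s|\to1$. From a point of either exterior region, escape without any crossing has positive probability.
* *Confinement*, an event we call $\mathcal C$: there are infinitely many crossings, $b_s\to\infty$, $\mathbf n_s\to\mathbf n_\infty$ and $\ell_s\to\ell_\infty\in[-\ell_c,\ell_c]$. Moreover $\rho=\limsup r_s\in[R,r_c]$ satisfies $\ell_\infty^2=f(\rho)/\rho^2$.

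**(K3)** Bailleul [B]; see also [BR, AT1]. In Minkowski space, every bounded harmonic function is the expectation of a bounded function of the asymptotic direction $\theta_\infty$ and of $\lim(t_s-\vec x_s\cdot\theta_\infty)$.

Franchi and Le Jan left the Schwarzschild Poisson boundary open, and suggested that bounded harmonic functions should be described by classes of light rays. Angst [A] and Angst and Tardif [AT2] confirmed this for de Sitter, anti-de Sitter and a large class of expanding Robertson–Walker space-times. To my knowledge (K2) has remained the best result for Schwarzschild space, and no Poisson boundary of a black hole space-time has been determined.

### 1.3 New results

For $\ell\in I$ let $Q_0(r)=\ell^2r^4+r(R-r)$, and let $\rho(\ell)$ be its root in $[R,r_c)$. Define
$$\Phi(\ell)=2\int_0^{\rho(\ell)}\frac{dr}{\sqrt{Q_0}},\qquad \Theta(\ell)=2\ell\int_0^{\rho(\ell)}\frac{r(r+3R)\,dr}{\sqrt{Q_0}},\qquad J=\ell\,\Theta-\Phi .$$
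Between two crossings, a confined light ray turns by the angle $\Phi$ and its coordinate $t$ advances by $\Theta$.

**Theorem 1.** For the unrolled diffusion, from every starting point:

1. Almost surely on escape, $u_\infty=\lim\big[t_s-\operatorname{sgn}(a_s)\big(r_s+R\log(r_s/R-1)\big)\big]$ exists in $\mathbb R$.
2. Almost surely on $\mathcal C$, $|\ell_\infty|<\ell_c$; equivalently, $\limsup r_s<3R/2$. The law of $\ell_\infty$ on $\mathcal C$ is absolutely continuous.
3. Let $t_n,V_n$ be the values of $t,V$ at the crossing of $\Sigma_n$, and let $E_i$ generate the rotations about the $i$-th axis. Almost surely on $\mathcal C$, the following limit exists in $SO(3)$:
$$K_\infty=\lim_{n\to\infty}V_n\exp\big((nJ(\ell_\infty)-\ell_\infty t_n)E_3\big).$$

Let $\mathscr I=\{\pm\}\times\mathbb R\times S^2$ be the future null infinity of the two exterior regions. An escaping path determines the point $(\operatorname{sgn}a,u_\infty,\theta_\infty)\in\mathscr I$ and, in the unrolled case, the index of its last copy. This defines a boundary variable $\Xi$ on escape. The table defines $\Xi$ on the remaining paths.

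| Process | Boundary $\partial$ | $\Xi$ on non-escaping paths |
|---|---|---|
| extended | $\mathscr I\sqcup(I\times S^2)$ | $(\ell_\infty,\mathbf n_\infty)$ |
| unrolled | $(\mathbb Z\times\mathscr I)\sqcup(I\times SO(3))$ | $(\ell_\infty,K_\infty)$ |
| killed | $\mathscr I\sqcup\Sigma$ | the limit of $(t,a,b,V)$ |

A bounded Borel function is *harmonic* if $h(x)=\mathbb E_xh(X_s)$ for all $x,s$. For the killed diffusion, harmonic means smooth with $\mathcal Gh=0$.

**Theorem 2.** In each of the three cases, the map $F\mapsto h$, $h(x)=\mathbb E_xF(\Xi)$, is an isometric bijection from $L^\infty(\partial,\mathrm{Lebesgue})$ onto the bounded harmonic functions. In particular, for the extended and unrolled diffusions, $\Xi$ generates the invariant $\sigma$-field up to null sets under every $\mathbb P_x$.

Along a confined light ray, the expression defining $K_\infty$ does not depend on $n$. So each boundary point of the first two processes labels a class of light rays, as predicted in [FLJ].

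The dévissage theorem of [AT1] does not apply directly: on $\mathcal C$ the group variables $(t,V)$ do not converge, and the boundary of the reduced process was unknown. We do use its idea in Section 7. The coupling in Section 6 adapts Wang's coupling by change of measure [W] to a rapidly oscillating degenerate system.

## 2. Preliminaries

Until Section 7.2 we work with the unrolled diffusion. In stochastic equations, $O(\cdot)$ denotes a coefficient with a deterministic bound. In almost sure asymptotics, the constant may be random.

### 2.1 Regular equations

By [FLJ, Proposition 1 and §2.4.1], $T^2=a^2-f(1+b^2/r^2)$ and
$$\begin{aligned}
da&=\tfrac32a\,ds+dM^a,\qquad db=\Big(\tfrac32b+\frac{r^2}{2b}\Big)ds+dM^b,\\
dT&=\Big(\tfrac32T+\frac{(r-r_c)b^2}{r^4}-\frac R{2r^2}\Big)ds+dM^T.
\end{aligned}\tag{1}$$
The covariation rate of the martingales is $(a,b,T)^{\otimes2}+\operatorname{diag}(-f,r^2,f)$.

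The generator satisfies the parabolic Hörmander condition. Indeed, on the frame bundle, brackets of the vertical fields with the geodesic field produce all horizontal fields. Hence, off the sets $\Sigma_n$, bounded harmonic functions are continuous and $X_s$ has a density. Since $\log b_s-s$ is a local martingale, it cannot tend to $-\infty$ in finite time. So $b_s>0$ for all $s>0$, and we may assume $b_0>0$.

Put
$$y=1/b,\quad p=r^2T/b,\quad\gamma=\sqrt{1+r^2y^2},\quad \tau=R\log\frac{\dot U_+}{\dot U_-}=t+R\log\Big|\frac{a+T}{a-T}\Big|.$$
The function $\tau$ is smooth across the horizons and equals $t$ on $\Sigma$. The norm relation becomes
$$p^2=Q:=\ell^2r^4+r(R-r)(1+r^2y^2)=r^4\big(\ell^2-f/r^2-fy^2\big).\tag{2}$$

We use as clock the swept angle, $d\phi=b\,r^{-2}ds$, a version of Mino's time [M]. Then, with independent Brownian motions $W^i$,
$$\begin{aligned}
dr&=p\,d\phi,\\
dp&=\tfrac12(\partial_rQ+y^3r^4p)\,d\phi-\gamma^{-1}y^{5/2}r^3p\,dW^1+\gamma^{-1}y^{3/2}r^4\ell\,dW^2,\\
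d\ell&=\tfrac12y^3r^4\ell\,d\phi-\gamma^{-1}y^{5/2}r^3\ell\,dW^1+\gamma^{-1}y^{3/2}p\,dW^2,\\
dy&=-\tfrac12y^2r^2(1-r^2y^2)\,d\phi-\gamma y^{3/2}r\,dW^1,\\
d\tau&=\ell r(r+R+2R\gamma^{-2})\,d\phi+2R\gamma^{-1}y^{3/2}r^2\,dW^2,\\
dV&=V(E_3\,d\phi+E_1\circ d\vartheta),\qquad d\vartheta=y^{3/2}r^2\,dW^3 .
\end{aligned}\tag{3}$$

To check (3), use on each fibre the coordinates $\varsigma,\beta,\alpha$, where $\sinh\varsigma=b/r$, $\beta=\tau/2R$, and $\alpha$ is the direction of $\dot\theta$. Then
$$\Delta_v=\partial_\varsigma^2+(\gamma+\gamma^{-1})\partial_\varsigma+(ry/\gamma)^2\partial_\beta^2+(ry)^2\partial_\alpha^2,\qquad \gamma=\coth\varsigma,$$
and $a\pm T$ is $e^{\pm\beta}\cosh\varsigma$ times a function of the base point. This gives the vertical terms. The geodesic terms follow by differentiating (2) and the formula for $\tau$ at fixed $a,b$.

Since $Q$ has a simple zero at $r=0$, a crossing takes finite $\phi$-time. The coefficients in (3) are smooth there, so the equations hold across the singularity.

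The group $G=\mathbb R\times SO(3)$ of time translations and rotations preserves the diffusion. A state is a pair $x=(z,g)$. Here $z$ consists of $(r,p,\ell,y)$ and the index of the copy, and $g=(\tau,V)$. The group acts by left multiplication on $g$.

### 2.2 Two lemmas

**Lemma 3.** The functions $\Phi,\Theta$ are analytic on $I$, and $\Phi'=\ell\,\Theta'$ and $J'=\Theta$. For all but countably many $\ell$, we have $\Theta'(\ell)\ne0$ and $J(\ell)/\pi\notin\mathbb Q$.

*Proof.* Write $2\int_0^{\rho}$ as an integral over a locally fixed complex loop around $[0,\rho]$. This gives analyticity. Differentiating under the integral,
$$\ell\Theta'-\Phi'=\ell\oint\frac{r^2(3R^2-2Rr)}{Q_0^{3/2}}\,dr=2R\ell\oint d\Big(\frac{r^2}{\sqrt{Q_0}}\Big)=0 .$$
Hence $J'=\Theta$. Since $\Theta$ has the sign of $\ell$, neither $\Theta$ nor $J$ is constant. ∎

**Lemma 4.** There is $y_*\in(0,1]$ with the following property. Start in $\mathcal R=\{r<2R,\ |\ell|<2\ell_c,\ y<y_*\}$, and consider only times before the exit from $\mathcal R$. For every $\varepsilon>0$ there is $A=A(R,\varepsilon)$ such that, for each $L\ge b_0$, the following hold with probability at least $1-\varepsilon$:

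* (a) $y\le AL^{-1/10}(b_0+\phi)^{-9/10}$ whenever $b_0+\phi\ge L$;
* (b) the oscillation of $\ell$ over those times is at most $A/L$;
* (c) $b\le AL$ whenever $b_0+\phi\le L$.

*Proof.* Let $\hat y=y-\alpha y^2p$. By (3), its drift is $-\frac12y^2(r^2+\alpha\,\partial_rQ)+O(y^3)$. Also $\partial_rQ=R+O(r)$. Choose $\alpha>0$ small, and then $y_*$ small. Then $y/2\le\hat y\le2y$ on $\mathcal R$, and the drift is at most $-c\hat y^2$.

Set $\hat y=0$ after the exit. It is then a supermartingale, and its mean $\mu$ satisfies $d\mu\le-c\mu^2d\phi$. So $\mu\le C/(b_0+\phi)$. By the maximal inequality, (a) fails somewhere on $2^iL\le b_0+\phi\le2^{i+1}L$ with probability at most $C2^{-i/10}/A$. Summing over $i\geq0$ proves (a).

Until (a) fails, the bracket and the total drift of $\ell$ over these times are at most $C\int y^3d\phi\le CA^3L^{-2}$. Doob's inequality gives (b), after enlarging $A$. Finally, $b$ is nonnegative with bounded $\phi$-drift in $\mathcal R$, so the maximal inequality gives (c). ∎

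A confined path eventually stays in $\mathcal R$. Apply (a) at the crossing times. Almost surely on $\mathcal C$,
$$y=O(\phi^{-9/10}),\qquad \int^\infty y^2d\phi<\infty,\qquad \ell-\ell_\infty=O(\phi^{-3/4}),\qquad \log b_s\sim s .\tag{4}$$
For the third estimate, $\int\phi^{3/2}y^3d\phi<\infty$, so $\int\phi^{3/4}d\ell$ converges; now integrate by parts. For the fourth, the local martingale $\log b_s-s$ has bracket rate $\gamma^2\to1$.

### 2.3 Regular harmonic functions

For bounded harmonic $h$, put $h_\infty=\lim h(X_s)$ and
$$\omega_h(x)=\mathbb E_x|h_\infty-h(x)|.$$
For every finite stopping time $S$ we have $\mathbb E_x|h(X_S)-h(x)|\le\omega_h(x)$.

Fix a bi-invariant Riemannian distance $d$ on $G$. Call $h$ *regular* if $|h(gx)-h(x)|\le C\,d(g,1)$ for all $g,x$. For regular $h$, almost surely
$$h(gX_s)\to H(g),\qquad\omega_h(gX_s)\to0,\qquad\text{locally uniformly in }g,\tag{5}$$
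where $H$ is a random Lipschitz function. For fixed $g$, this follows from martingale convergence and dominated convergence for conditional expectations. Both functions of $g$ are uniformly Lipschitz, which gives the local uniformity.

## 3. Escaping paths

**Lemma 5.** Put $w=b/r$. Almost surely on escape, $w\le e^{o(s)}$, the limit $u_\infty$ exists, $\phi_\infty<\infty$ and $\langle\vartheta\rangle_\infty=\infty$.

*Proof.* By (K2), $r=e^{s+o(s)}$. Let $N=b/|a|$. By (1),
$$d\log N=-\frac f{2a^2}\,ds+dM,\qquad d\langle M\rangle=\Big(\frac1{w^2}-\frac f{a^2}\Big)ds.\tag{6}$$
Hence $\sqrt{1+N^2}$ has drift and bracket rate at most $(r/a)^2=e^{o(s)}$. Thus $N\le e^{o(s)}$, and so $w\le e^{o(s)}$.

The derivative of the expression defining $u_\infty$ has modulus $(1+w^2)/(|a|+T)$, and $\dot\phi=w/r$. Both are integrable.

Finally, $\langle\vartheta\rangle_\infty=\int w^{-2}ds$. Suppose this is finite. Then $N$ is bounded by (6), so eventually $w\le CT/r$, and $\int^sw=O(\log r_s)=O(s)$. Jensen's inequality gives $\int^sw^{-2}\ge cs$, a contradiction. ∎

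This proves Theorem 1(1).

**Proposition 6.** Let $h$ be bounded, harmonic and $G$-invariant. On the event of escape through a given exterior region, $h_\infty$ is almost surely a constant independent of the starting point.

*Proof.* In Minkowski space, $G$-invariant bounded harmonic functions are constant. To see this, average the boundary function in (K3) over $[-L,L]\times SO(3)$. The result does not depend on the direction and is $O(1/L)$-Lipschitz in the other variable. Let $L\to\infty$.

We compare with this flat case. Let $\varrho=r+O(\log r)$ be a primitive of $f^{-1/2}$, and let $\mathbf v=(v_1,w)$ with $v_1=T/\sqrt f$. By (1), $d\varrho=v_1ds$ and
$$d\mathbf v=dM+\Big[\tfrac32\mathbf v+\Big(0,\frac1{2w}\Big)+\frac{\sqrt f}r\,w\,(w,-v_1)-\frac{f'}{2\sqrt f}\big(1+|\mathbf v|^2,0\big)\Big]ds,$$
where $M$ has covariation rate $\mathrm{Id}+\mathbf v\otimes\mathbf v$. The flat process solves the same equations with $f=1$ and $r=\varrho$.

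In the norm given by the inverse covariance, $(w,-v_1)$ has length $|\mathbf v|$, and $(1,0)$ has length $\sqrt{(1+w^2)/(1+|\mathbf v|^2)}$. For $\varrho$ above a fixed large level $\varrho_1$, the difference of the two drifts therefore has norm at most
$$C(1+w)(1+|\mathbf v|)\varrho^{-2}\log\varrho .$$
On escape this is at most $e^{-s+o(s)}$.

Apply Girsanov's theorem, stopping when $\varrho=\varrho_1$ or when the integral of the squared norm reaches $j$, and let $j\to\infty$. The law of $(\varrho,\mathbf v)$, restricted to escaping paths that stay above $\varrho_1$, is absolutely continuous with respect to the flat law.

Above $\varrho_1$ in the given exterior region, $h$ is a function of $(\varrho,\mathbf v)$. By the first paragraph, $\limsup h(\varrho_s,\mathbf v_s)$ is almost surely constant for the flat process, with a value independent of the starting point. The Markov property at large integer times finishes the proof. ∎

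**Proposition 7.** Let $h$ be regular. Almost surely on escape, $H(gg')=H(g)$ for all $g\in G$ and all rotations $g'$ about $\theta_\infty$.

*Proof.* Start two paths at $(z,\tau,V_0)$ and $(z,\tau,V_0e^{\alpha E_1})$. Use the same $W^1,W^2$ and opposite $W^3$, until the first time $S$ at which $\vartheta=\alpha/2$. If $\phi_\infty<\infty$, the paths escape, and $S<\infty$ by Lemma 5.

The process $Ve^{-\vartheta E_1}$ moves at bounded speed in the clock $\phi$. So at time $S$ both frames are within $C\phi_\infty$ of $V_0e^{\alpha E_1/2}$. Therefore
$$|h(z,\tau,V_0e^{\alpha E_1})-h(z,\tau,V_0)|\le C\,\mathbb E_z[\phi_\infty\wedge1].$$
At $z=z_s$ the right side is $C\,\mathbb E[(\phi_\infty-\phi_s)\wedge1\mid\mathcal F_s]$, which tends to $0$ on escape. Also $V_se^{\alpha E_1}V_s^{-1}$ tends to the rotation by $\alpha$ about $\theta_\infty$. Now use (5). ∎

## 4. Confined paths stay away from the photon sphere

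**Proposition 8.** Almost surely on $\mathcal C$, $|\ell_\infty|<\ell_c$.

*Proof.* By the symmetry $U_+\leftrightarrow U_-$, it suffices to exclude $\Omega_c=\mathcal C\cap\{\ell_\infty=\ell_c\}$. Put
$$k(r)=\ell_c(r-r_c)\sqrt{(r+3R)/r^3}.$$
Then $k^2=\ell_c^2-f/r^2$ and $kk'=(r-r_c)/r^4$, so $k'>0$.

*Step 1: on $\mathcal C$, eventually $\ell\le\ell_c+\phi^{-6/5}$.*

By (4), the drift and bracket of $\ell$ over the $\phi$-interval $[j,j+2j^{1/10}]$ are $O(j^{-13/5})$. By the exponential martingale inequality and Borel–Cantelli, its oscillation there is $O(j^{-5/4})$.

Suppose $\ell>\ell_c+\phi_1^{-6/5}$ at a late time $\phi_1$. By (2) and (4), throughout $[\phi_1,\phi_1+\phi_1^{1/10}]$ we have
$$p^2\ge r^4\big(k^2+c\phi_1^{-6/5}\big).$$
So $p$ vanishes only at $r=0$, and $r$ reaches $2R$ within $\phi$-time
$$2\int_0^{2R}r^{-2}\big(k^2+c\phi_1^{-6/5}\big)^{-1/2}dr=O(\log\phi_1).$$
This contradicts $\limsup r\le r_c$.

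*Step 2: on $\Omega_c$, the proper time spent outside any neighbourhood of $r_c$ is finite.*

Let $D=\ell_cb-a=(\ell_c-\ell)/y$. Use Lemma 4(b) with $L=b_0$ and $\varepsilon=\frac12$. From a point of $\mathcal R$ with $|D|>A$, the probability of staying in $\mathcal R$ and having $\ell_\infty=\ell_c$ is at most $\frac12$. By Lévy's zero–one law, $\limsup|D_s|\le A$ on $\Omega_c$.

By Step 1, $\int D^-ds=\int(\ell-\ell_c)^+r^2d\phi<\infty$. By (1),
$$dD=\Big(\tfrac32D+\frac{\ell_cr^2}{2b}\Big)ds+dM,\qquad d\langle M\rangle=(D^2+r^2k^2)\,ds .$$
So $M$ is bounded above on $\Omega_c$, and hence $\langle M\rangle_\infty<\infty$. The claim follows because $r^2k^2$ is bounded below away from $r_c$.

*Step 3: instability of the photon sphere.*

Consider the region where $|r-r_c|\le R/4$, $\ell_c/2\le\ell\le2\ell_c$ and $y$ is small. Put $\nu=y^{-3/2}(p/r^2+k(r))$. By (2) and (3),
$$d\nu=r^2k'\nu\,d\phi+\gamma^{-1}r^2\ell\,dW^2+O\big(y^{1/2}(1+|\nu|)\big)d\phi+O\big(y^{1/2}(1+|\nu|)\big)dW^1 .$$
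Let $\Gamma=\log(B+\nu^2)$, with $B\geq1$ a constant. Its martingale coefficients are bounded, and its $\phi$-drift is
$$\frac{2r^2k'\nu^2}{B+\nu^2}+\frac{r^4\ell^2}{\gamma^2}\,\frac{B-\nu^2}{(B+\nu^2)^2}+O(y^{1/2}).$$
For $B$ large and then $y$ small, this is at least some $c>0$.

Take a smooth cutoff $\psi(r)\ge0$, equal to $1$ near $r_c$ and supported in $|r-r_c|<R/4$. On $\Omega_c$, (4) gives $\Gamma=O(s)$ on the support of $\psi$. Hence $\psi y\Gamma/s\to0$. Apply Itô's formula to this process.

* The drift of $\Gamma$ eventually contributes at least $c\,\psi\,ds/(r^2s)$.
* The derivative of $\psi$ contributes $\psi'(r)\,yT\,(\Gamma/s)\,ds$. This is integrable by Step 2, since $yT=p/r^2$ is bounded there.
* All other drift terms, and the bracket of the martingale part, are $O(y^{3/2})d\phi$. They are integrable by (4).

Thus $\int^\infty\psi(r_s)\,ds/s<\infty$. By Step 2, however, $\psi(r_s)=1$ outside a set of times of finite measure. So $\Omega_c$ is null. ∎

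## 5. Asymptotic variables of a confined path

### 5.1 A normal form

Fix $\ell_1<\ell_c$ and let $\mathcal D=\{|\ell|<\ell_1,\ y<y_*,\ r<r_c\}$. By Proposition 8, a confined path eventually stays in such a set.

The function $f(r)(r^{-2}+y^2)$ has positive derivative on $(0,r_c)$, and $Q(r_c)<0$ for $|\ell|\le\ell_1$. So $\{p^2=Q,\ 0\le r<r_c\}$ is a smooth oval. It depends smoothly on $(\ell,y^2)$, up to $y=0$, and is a periodic orbit of $\mathcal H=p\,\partial_r+\frac12\partial_rQ\,\partial_p$.

Choose a coordinate $\chi\in\mathbb R/\mathbb Z$ on these ovals, smooth in $(\ell,y^2)$, such that
$$\mathcal H\chi>0,\qquad \chi=\operatorname{sgn}(p)\sqrt{r/R}\quad\text{when }|\chi|\le\tfrac14 .$$
To construct it, patch the differential of $\operatorname{sgn}(p)\sqrt{r/R}$ with a positive multiple of the time form of $\mathcal H$, chosen so that the total integral is $1$. Lift $\chi$ to $\mathbb R$ so that $\chi=n$ on $\Sigma_n$.

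Use the clock $d\lambda=\mathcal H\chi\,d\phi$, which is comparable to $d\phi$. Since $d(y^2)=O(y^3)d\phi+O(y^{5/2})dW^1$, Itô's formula gives, for a planar Brownian motion $W$,
$$\begin{aligned}
d\chi&=d\lambda+y^3B_0\,d\lambda+y^{3/2}A_0\cdot dW,\\
d\ell&=y^3B_1\,d\lambda+y^{3/2}A_1\cdot dW,\\
dy&=y^2B_2\,d\lambda+y^{3/2}A_2\cdot dW .
\end{aligned}\tag{7}$$
The coefficients $A_i,B_i$ are smooth in $(\chi,\ell,y)$ up to $y=0$, and periodic in $\chi$. Moreover
$$A_0=0,\ B_0=0\quad\text{if }\operatorname{dist}(\chi,\mathbb Z)\le\tfrac14,\qquad\quad|\det(A_1,A_2)|=r|p|/\mathcal H\chi.\tag{8}$$

The $\lambda$-drifts of $\tau$ and $\phi$ are smooth functions of $(\chi,\ell,y^2)$, periodic in $\chi$. Their means over a period are $\Theta(\ell)+O(y^2)$ and $\Phi(\ell)+O(y^2)$. Subtract from $\tau$ and $\phi$ the $\chi$-primitives of the mean-zero parts, normalized to vanish at integer $\chi$. The resulting processes $\hat\tau,\hat\phi$ agree with $\tau,\phi$ at crossings, and
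$$d(\hat\tau,\hat\phi)=\big(\Theta(\ell),\Phi(\ell)\big)d\lambda+O(y^2)\,d\lambda+O(y^{3/2})\,dW.\tag{9}$$
Finally, $\tilde V=Ve^{-\phi E_3}$ satisfies
$$d\tilde V=\tilde V\,e^{\phi E_3}E_1e^{-\phi E_3}\circ d\vartheta,\qquad d\langle\vartheta\rangle=O(y^3)\,d\lambda.\tag{10}$$

### 5.2 The phase

*Proof of Theorem 1(3).* By (4), the processes $\tilde V$ and $\chi-\lambda$ converge on $\mathcal C$, as do the integrated error terms in (9). Up to a convergent term, $\hat\phi-\ell_\infty\hat\tau+J(\ell_\infty)\chi$ therefore equals
$$\int\Big[\Phi(\ell)-\Phi(\ell_\infty)-\ell_\infty\big(\Theta(\ell)-\Theta(\ell_\infty)\big)\Big]d\lambda .$$
By Lemma 3 the first-order terms cancel. The integrand is thus $O(|\ell-\ell_\infty|^2)=O(\lambda^{-3/2})$.

Hence $\phi_n-\ell_\infty t_n+nJ(\ell_\infty)$ converges, where the subscript $n$ denotes the value at the crossing of $\Sigma_n$. Since $V_n=\tilde V_ne^{\phi_nE_3}$, the limit $K_\infty$ exists. ∎

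The same equations give $\phi_n/n\to\Phi(\ell_\infty)\in(0,\infty)$. Apply Lemma 4 from a late crossing, with $L$ a small multiple of $n$ in (a) and (b), and a large multiple of $n$ in (c). It follows that
$$\text{the laws of }\quad ny_n+(ny_n)^{-1}+n|\ell_n-\ell_\infty|\quad\text{on }\mathcal C\text{ are tight as }n\to\infty.\tag{11}$$

### 5.3 The law of $\ell_\infty$

**Proposition 9.** For Borel $N\subset I$, the function $h_N(x)=\mathbb P_x(\mathcal C,\ \ell_\infty\in N)$ vanishes identically if and only if $N$ is Lebesgue null.

*Proof.* Let $\zeta=y^{-1/2}$. By (3),
$$d\zeta=\zeta^{-1}B_3\,d\lambda+A_3\cdot dW,\qquad B_3=\frac{r^2(5+r^2y^2)}{8\,\mathcal H\chi}\ge0,$$
with $A_3,B_3$ smooth in $(\chi,\ell,y)$.

Fix $\ell_2<\ell_1$. Start from $\chi_0\notin\mathbb Z$, $b_0=L$ and $\ell_0\in[-\ell_2,\ell_2]$, and put $\Lambda=L+\lambda$. Below, $o(1)$ refers to $L\to\infty$, uniformly in $\chi_0,\ell_0$. By Lemma 4, with probability $1-o(1)$ the path stays in $\mathcal D$ and satisfies $\zeta\ge\Lambda^{9/20}$ forever.

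In all coefficients of the system for $(\chi,\ell,\zeta)$, replace $\zeta$ by $\max(\zeta,\Lambda^{9/20})$ and $\ell$ by its projection on $[-\ell_1,\ell_1]$. The modified system is Lipschitz. Its $\ell$-component converges to a limit $\Psi(\ell_0)$, with
$$\|\Psi(\ell_0)-\ell_0\|_2=o(1),\qquad h_N=\mathbb P(\Psi(\ell_0)\in N)+o(1).$$

Run two modified solutions with the same noise, differing initially only in $\ell_0$. Write $\Delta$ for differences, and put
$$\mathsf e=|\Delta\chi|^2+|\Delta\ell|^2+\Lambda^{-7/5}|\Delta\zeta|^2 .$$
The coefficients of the equations for $\chi$ and $\ell$ differ by at most
$$C\Lambda^{-27/20}(|\Delta\chi|+|\Delta\ell|)+C\Lambda^{-9/5}|\Delta\zeta|\le C\Lambda^{-11/10}\sqrt{\mathsf e}.\tag{12}$$
Also $|\Delta A_3|+|\Delta B_3|\le C\sqrt{\mathsf e}$. Since $B_3\ge0$ and the truncated $\zeta^{-1}$ is nonincreasing,
$$\Delta\zeta\cdot\Delta(\zeta^{-1}B_3)\le C\Lambda^{-9/20}|\Delta\zeta|\sqrt{\mathsf e}.$$
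Itô's formula gives $\frac d{d\lambda}\mathbb E\mathsf e\le C\Lambda^{-11/10}\,\mathbb E\mathsf e$. So $\mathbb E\mathsf e\le C|\Delta\ell_0|^2$ for all $\lambda$. By (12) again,
$$\|\Delta\Psi-\Delta\ell_0\|_2\le CL^{-1/10}|\Delta\ell_0| .$$

A Lipschitz curve in $L^2$ is the integral of its derivative. Hence $\Psi$ has an absolutely continuous version, with $\|\Psi'(\ell_0)-1\|_2\le CL^{-1/10}$ for almost every $\ell_0$. For every subinterval $[\alpha,\beta]$,
$$\int_\alpha^\beta1_N(\Psi)\,\Psi'\,d\ell_0=\int_{\Psi(\alpha)}^{\Psi(\beta)}1_N .\tag{13}$$

If $N$ is null, then $\Psi'=0$ almost everywhere on $\{\Psi\in N\}$. So $h_N=o(1)$ for almost every $\ell_0$, and for every $\ell_0$ by continuity. Since $\ell_2$ is arbitrary, $\lim h_N(X_s)=0$ on $\mathcal C$. This limit is the indicator of $\mathcal C\cap\{\ell_\infty\in N\}$, so $h_N\equiv0$.

Conversely, taking expectations in (13) shows that $\int_{-\ell_2}^{\ell_2}h_N\,d\ell_0$ tends to the measure of $N\cap[-\ell_2,\ell_2]$. So $h_N\not\equiv0$ when $N$ is not null. ∎

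Theorem 1 is now proved.

## 6. Coupling at high angular momentum

**Lemma 10.** Let $h$ be regular. Let $x_j,x_j'\in\Sigma_{n_j}$ have coordinates $(\ell_j,y_j,g_j)$ and $(\ell_j',y_j',g_j')$. Assume that
$$y_j\to0,\qquad\ell_j\to\ell_*\in I,\qquad\omega_h(x_j)+\omega_h(x_j')\to0 .$$
Put $\eta(c)=(c,e^{c\ell_*E_3})\in G$.

(i) If $h$ is $G$-invariant, and $y_j'/y_j$, $y_j/y_j'$ and $|\ell_j'-\ell_j|/y_j$ are bounded, then $h(x_j')-h(x_j)\to0$.

(ii) There are $C,\delta_0>0$, depending only on $h$ and $\ell_*$, such that the following holds. If $0<\delta<\delta_0$, $(\ell_j',y_j')=(\ell_j,y_j)$ and $g_j'=g_j\,\eta(-\Theta'(\ell_*)\delta/6)$, then
$$\limsup_j|h(x_j')-h(x_j)|\le C\delta^{3/2}.$$

*Proof.* We steer a second path so that its $z$-component meets that of the first exactly. A change of drift controls $(\ell,y)$, and a change of clock controls $\chi$.

*Rescaling.* Put $\epsilon=y_j$, $v=\epsilon\lambda$ and $Y=\big((\ell-\ell_j)/\epsilon,\ y/\epsilon\big)$. With a rescaled Brownian motion $W$, (7) reads
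$$dY=\beta\,dv+\sigma\,dW,\qquad d\chi=\epsilon^{-1}dv+\epsilon(\beta_0\,dv+\sigma_0\,dW).$$
For $Y$ in a fixed compact subset of $\mathbb R\times(0,\infty)$, the coefficients $\beta,\sigma,\beta_0,\sigma_0$ are bounded and Lipschitz in $(\chi,Y)$, uniformly for large $j$. By (8), when $\chi\bmod1\in[\frac1{32},\frac14]$, the coefficients $\beta_0,\sigma_0$ vanish and $\sigma^{-1}$ is bounded.

*The schedule.* Fix a small $\delta\in(0,1)$, and take $j$ so large that $\epsilon\le\delta$. The *windows* are the deterministic time intervals on which $v/\epsilon\bmod1\in[\frac1{16},\frac18]$. Let $v_*=\epsilon(\lfloor\delta/\epsilon\rfloor+\frac18)$. Let $q(v)$ be the proportion of the total window time in $[0,v_*]$ that lies after $v$. Then:

* $q(0)=1$, $q>0$ on $[0,v_*)$, $q(v_*)=0$ and $|\dot q|\le16/\delta$;
* outside the windows, $\dot q=0$ and $q\ge\epsilon/2$;
* as $j\to\infty$, $v_*\to\delta$ and $q(v)-(1-v/\delta)\to0$ uniformly.

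*The controlled path.* Let $X$ be the diffusion from $x_j$. Put $e=0$ in case (i) and $e=(1,0)$ in case (ii). We define $X'$ from $x_j'$, writing
$$Y'-Y=qZ,\qquad\chi'-\chi=q^2Z_0 .$$
The path $X'$ solves the same equations as $X$, with all drifts multiplied by $m$, with $dW$ replaced by $\sqrt m\,(dW+\kappa\,dv)$, and with $dW^3$ replaced by $\sqrt m\,dW^3$. The controls are given by
$$m=1+2\epsilon q\dot qZ_0,\qquad\sqrt m\,\sigma(\chi',Y')\,\kappa=\dot q\,(Z-qe),$$
with $\kappa=0$ outside the windows.

Stop at the time $S$, defined as the minimum of $v_*$ and the first time one of the four processes
$$Y,\qquad\chi-v/\epsilon,\qquad Z+qe,\qquad Z_0\tag{14}$$
has moved by $\epsilon_0$ from its initial value. Here $\epsilon_0\le1/100$ is a small constant independent of $j$ and $\delta$.

Before $S$, the point $Y'$ is within $2\epsilon_0$ of $(1-q)Y(0)+qY'(0)+q(1-q)e$. So $Y$ and $Y'$ stay in a fixed compact subset of the half-plane. During the windows, both $\chi$ and $\chi'$ lie in $[\frac1{32},\frac14]$ modulo $1$. Also $|m-1|\le\min(q/2,\epsilon/\delta)$ and $|\kappa|\le C/\delta$. The system is thus well defined and locally Lipschitz before $S$, and $X'$ extends continuously to $S$.

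With primes denoting evaluation at $(\chi',Y')$, the choice of controls gives
$$\begin{aligned}
d(Z+qe)&=q^{-1}\big[(m\beta'-\beta)\,dv+(\sqrt m\,\sigma'-\sigma)\,dW\big],\\
dZ_0&=\epsilon q^{-2}\big[(m\beta_0'-\beta_0)\,dv+(\sqrt m\,\sigma_0'-\sigma_0)\,dW\big].
\end{aligned}$$
All coefficients inside the square brackets are $O(q)$. Those in the second line vanish during the windows, and elsewhere $\epsilon/q\le2$. So all four processes in (14) have coefficients bounded independently of $j$ and $\delta$.

By Doob's inequality, there is an event $\mathcal E_j$ of probability at least $\frac12$ on which none of them moves by more than $C_1\sqrt\delta$ up to time $S$. Choose $\delta$ so that $C_1\sqrt\delta<\epsilon_0$. Then on $\mathcal E_j$ we have $S=v_*$ and $z_S'=z_S$.

*The value of $h$ barely changes.* We have $\mathbb E|h(X_S)-h(x_j)|\le\omega_h(x_j)$. By Girsanov's theorem, there is an equivalent measure $\mathbb P'$ under which $X'$ is the diffusion from $x_j'$, run with a different clock and stopped. Thus $\mathbb E'|h(X_S')-h(x_j')|\le\omega_h(x_j')$.

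For fixed $\delta$, the bound on $\kappa$ bounds $d\mathbb P/d\mathbb P'$ in $L^2(\mathbb P')$, uniformly in $j$. By Cauchy–Schwarz,
$$h(X_S)-h(x_j)\to0,\qquad h(X_S')-h(x_j')\to0\qquad\text{in }\mathbb P\text{-probability}.\tag{15}$$
In case (i), $h(X_S')=h(X_S)$ on $\mathcal E_j$, and the claim follows.

*The group variables in case (ii).* By (7) and (9),
$$d\Big[(\hat\tau,\hat\phi)-\big(\Theta(\ell_j),\Phi(\ell_j)\big)\chi\Big]=\big(\Theta'(\ell_j),\Phi'(\ell_j)\big)Y_1\,dv+O(\epsilon)\,dv+O(\epsilon)\,dW .$$
The same holds for $X'$, with constants depending on $\delta$.

On $\mathcal E_j$ the two $z$-components agree at both ends, so the terms in $\chi$ and the corrections defining $\hat\tau,\hat\phi$ cancel. The increment of $(\tau,\phi)$ along $X'$ therefore exceeds that along $X$ by
$$\Theta'(\ell_*)\,(1,\ell_*)\int_0^{v_*}qZ_1\,dv+o_{\mathbb P}(1),$$
where we used $\Phi'=\ell\Theta'$. Here $Z(0)=0$, so $Z_1=1-q+O(\sqrt\delta)$ on $\mathcal E_j$. The integral is thus $\delta/6+O(\delta^{3/2})+o(1)$.

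By (10), $V=V(0)e^{\phi E_3}+o_{\mathbb P}(1)$ along both paths. The elements $(c,e^{\phi E_3})$ of $G$ commute with each other. So the excess increment cancels the initial offset, and on $\mathcal E_j$
$$d(g_S',g_S)\le C\delta^{3/2}+o_{\mathbb P}(1).$$
Regularity of $h$ and (15) give (ii). ∎

**Proposition 11.** Let $h$ be bounded, harmonic and $G$-invariant. Under any initial law, $h_\infty$ is almost surely a function of $\ell_\infty$ on $\mathcal C$.

*Proof.* Condition on $\mathcal C$. Take two paths that have the same $\ell_\infty$ and are conditionally independent given it. By (11) and Fatou's lemma, almost surely there is a subsequence $n_j$ along which the quantity in (11) is bounded for both paths.

By (5), Lemma 10(i) applies to their crossings of $\Sigma_{n_j}$. So both paths give the same value of $h_\infty$. The conditional law of $h_\infty$ given $\ell_\infty$ is therefore a point mass. ∎

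An element $(c,O)\in G$ acts on $\Xi=(\ell_\infty,K_\infty)$ by $K_\infty\mapsto OK_\infty e^{-c\ell_\infty E_3}$. The stabilizer of $\Xi$ is the one-parameter group
$$\eta_\Xi(c)=\big(c,\ K_\infty e^{c\ell_\infty E_3}K_\infty^{-1}\big).$$

**Proposition 12.** Let $h$ be regular. Almost surely on $\mathcal C$, $H(g\,\eta_\Xi(c))=H(g)$ for all $g\in G$ and $c\in\mathbb R$.

*Proof.* By Lemma 3 and Proposition 9, $\Theta'(\ell_\infty)\ne0$ almost surely. Let $(z_n,g_n)$ be the state at the crossing of $\Sigma_n$, and take $\ell_*=\ell_\infty$. By Theorem 1(3), $g_n\eta(c)g_n^{-1}\to\eta_\Xi(c)$.

By (5), Lemma 10(ii) applies to the points $(z_n,gg_n)$ and $(z_n,gg_n\eta(c))$, with $c=-\Theta'(\ell_\infty)\delta/6$. It gives
$$|H(g\,\eta_\Xi(c))-H(g)|\le C|c|^{3/2}$$
for all $g$ and all small $c$ of one sign, with $C$ independent of $g$. Dividing any $c$ of that sign into $j$ equal steps gives the bound $C|c|^{3/2}j^{-1/2}$, which tends to $0$. The other sign follows by taking inverses. ∎

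## 7. Proof of Theorem 2

### 7.1 The unrolled diffusion

The variable $\Xi$ is shift-invariant and $G$-equivariant. The $G$-orbits in $\partial$ are the copies of $\mathbb R\times S^2$ and the sets $\{\ell\}\times SO(3)$.

*Null sets.* For Borel $B\subset\partial$ let $h_B(x)=\mathbb P_x(\Xi\in B)$. Then
$$\int_Gh_B(gx)\,dg=\mathbb E_x\big[\operatorname{Haar}\{g:g\Xi\in B\}\big].$$
By continuity, $h_B\equiv0$ if and only if the left side vanishes for all $x$. This means that, from every starting point, $B$ almost surely meets the orbit of $\Xi$ in a null set. By (K2), Proposition 9 and Fubini's theorem, that happens exactly when $B$ is Lebesgue null.

If $h=\mathbb E_\cdot F(\Xi)$, then $h_\infty=F(\Xi)$. Hence the map in Theorem 2 is well defined and isometric. It remains to show that it is onto.

*Regular functions.* Let $h$ be regular. Choose base points $(u,\theta)=(0,e_1)$ and $(\ell,\mathrm{Id})$ in the orbits. Choose a Borel map $\xi\mapsto g_\xi\in G$ such that $g_\xi$ sends the base point of the orbit of $\xi$ to $\xi$. Following the idea of [AT1], put
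$$\tilde H(g)=H(g\,g_\Xi^{-1}).$$
Replacing the path $X$ by $g_0X$ replaces $\tilde H(g)$ by $H(g\,g_{g_0\Xi}^{-1}\,g_0)$. The element $g_\Xi\,g_{g_0\Xi}^{-1}\,g_0$ fixes $\Xi$. By Propositions 7 and 12, $\tilde H(g)$ is therefore unchanged.

So $\tilde H(g)$ is a bounded functional invariant under both shifts and $G$, defined on an invariant set of full measure. Apply Propositions 6 and 11 to its expectation. Under any initial law, $\tilde H(g)$ is almost surely a function of the orbit of $\Xi$. By continuity in $g$, the same is true of the whole function $\tilde H$. Consequently $h_\infty=\tilde H(g_\Xi)=F(\Xi)$ for a Borel function $F$ with $|F|\le\|h\|_\infty$.

Take an initial law that charges each point of a countable dense set. Then $h=\mathbb E_\cdot F(\Xi)$ on that set. By continuity this holds off the sets $\Sigma_n$, and by harmonicity it holds on them.

*General functions.* Let $h$ be bounded and harmonic, and let $(\varphi_j)$ be a smooth compactly supported approximate identity on $G$. The functions $h_j(x)=\int\varphi_j(g)h(gx)\,dg$ are regular. So $h_j=\mathbb E_\cdot F_j(\Xi)$ with $|F_j|\le\|h\|_\infty$.

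Let $F$ be a weak-$*$ limit point of $(F_j)$ in $L^\infty(\partial)$. The laws of $\Xi$ are absolutely continuous, and $h_j\to h$ off the sets $\Sigma_n$. Thus $h=\mathbb E_\cdot F(\Xi)$ there, and hence everywhere.

### 7.2 The extended diffusion

Its harmonic functions are the harmonic functions of the unrolled diffusion that are invariant under the deck map. By Section 7.1, they correspond to the invariant elements $F$ of $L^\infty$.

On the escape part, the deck map shifts the index of the copy, and the quotient is $\mathscr I$. On the confined part, it acts by
$$(\ell,K)\mapsto\big(\ell,\ Ke^{(J(\ell)+\pi)E_3}\big).$$
By Lemma 3, for almost every $\ell$ this is an irrational rotation of each circle $\{Ke^{\alpha E_3}\}_{\alpha}$. So $F$ is invariant exactly when it depends only on $\ell$ and the third column of $K$. The third column of $K_\infty$ is $\mathbf n_\infty$.

### 7.3 The killed diffusion

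Let $h$ be bounded and harmonic on $T^1\mathcal S$. Then $h(X_s)$ has a limit $h_\infty$ at the lifetime, and $h=\mathbb E_\cdot h_\infty$. Identify $\mathcal S$ with $\mathcal S_0$. The product of $h_\infty$ with the indicator of escape in $\mathcal S_0$ is an invariant functional of the unrolled path. By Section 7.1, it is a function of the limit point in $\mathscr I$, and the subsets of $\mathscr I$ that are never charged are the Lebesgue null ones.

Inside the black hole, use $v=-\sqrt r\in(-\sqrt R,0]$ as time, so that $dv=\frac12\sqrt{Q/r}\,d\phi$. Identify $\Sigma$ with the range of $N_v=(\ell,y,\tau,V)$. By (3) and (K1), $N_v$ solves a non-exploding equation whose coefficients are smooth up to $v=0$.

Start this equation at time $v_0$ with a density $\mu$. Then $N_v$ has a density $\mu_{v_0,v}$, which is $L^1$-continuous in $v\in[v_0,0]$. Also $\mu_{v_0,0}\to\mu$ in $L^1$ as $v_0\uparrow0$. For compactly supported coefficients, these facts follow because the solution is a continuous flow of $C^1$ diffeomorphisms [K, Chapter 4]. The general case follows by localization.

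Let $F$ be a weak-$*$ limit of $h(v_j,\cdot)$ in $L^\infty(\Sigma)$, along a sequence $v_j\uparrow0$. Then
$$\int h(v_0,\cdot)\,\mu=\int h(v_j,\cdot)\,\mu_{v_0,v_j}\longrightarrow\int F\,\mu_{v_0,0}.$$
Hence $h=\mathbb E_\cdot F(N_0)$ almost everywhere in the black hole, and everywhere there by continuity. By martingale convergence, $h_\infty=F(N_0)$ on the event of killing.

A null subset of $\Sigma$ is never charged, because $\mu_{v_0,0}$ exists and hitting probabilities are continuous. A subset of positive measure is charged from some point, because $\mu_{v_0,0}\to\mu$. This gives the isometry and completes the proof of Theorem 2. ∎

### 7.4 A consequence

The classes of light rays in Theorem 2 cannot be replaced by individual rays. Along a confined light ray, $t_n-n\Theta(\ell)$ is constant. For the diffusion the opposite holds.

**Corollary 13.** Almost surely on $\mathcal C$, the sequence $t_n-n\Theta(\ell_\infty)$ has no finite limit.

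*Proof.* Let $\mathcal A$ be the event that it has a finite limit $L$, and put $h(x)=\mathbb E_x[1_{\mathcal A}\arctan L]$. This harmonic function is rotation invariant. By Theorem 2, its boundary function vanishes on the escape part and depends only on $\ell$ on the confined part. So $h$ is invariant under time translations. But translation by $c>0$ replaces $L$ by $L+c$, which strictly increases $h(x)$ unless $\mathbb P_x(\mathcal A)=0$. ∎
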